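\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm-growth}{Theorem~\ref{thm:growth}}
\newtheorem*{thm-nil}{Theorem~\ref{thm:nil}}
\newtheorem*{thm-reg}{Theorem~\ref{thm:reg}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\type}{type}

\begin{document}
\title{Geometric obstructions to substitutive tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
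B\'edaride and Hilion proved that the hyperbolic plane has no primitive substitutive tiling. We prove that a cocompact space of any dimension which carries a primitive, or merely a repetitive, substitutive tiling has polynomial growth. If the space is a nilpotent Lie group and the substitution is local, the group must moreover admit dilations. We also determine which regular tilings of $\Hyp^2$ come from a topological substitution: they are exactly those whose vertices have valence three.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a proper geodesic metric space whose isometry group acts cocompactly, for instance a Euclidean space, a hyperbolic space, or a connected Lie group with a left-invariant Riemannian metric. A tiling of $M$ by finitely many types of tiles is repetitive if each of its patches occurs in every sufficiently large ball. In Euclidean space many repetitive tilings come from substitutions: a homothety enlarges each tile, and the enlarged tile is cut into tiles again.

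B\'edaride and Hilion \cite{BH} kept only the combinatorics of this process. Their topological substitutions replace each polygon by a patch of polygons, with no reference to a metric, so they make sense in a space without homotheties. Their main result \cite[Theorem 7.1]{BH} is that no primitive topological substitution produces a tiling of $\Hyp^2$.

Primitivity is a sufficient condition for repetitivity, but already in dimension one it is not necessary \cite{MR}. So their theorem does not exclude a repetitive substitutive tiling of $\Hyp^2$. Its proof rests on the linear isoperimetric inequality, and gives no information on amenable geometries such as Sol. We are led to ask:

\medskip
{\em Which geometries carry a primitive, or a repetitive, substitutive tiling?}
\medskip

We use a definition of substitution which makes sense in every dimension and includes that of \cite{BH} (Definition~\ref{def:subst}). A substitutive tiling grows from one tile, its seed. We call it weakly primitive if the tiles which eventually produce a copy of the seed are relatively dense. This holds if the transition matrix is primitive, and it holds if the tiling is repetitive.

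\begin{thm-growth}
If $M$ carries a weakly primitive substitutive tiling, then $M$ has polynomial growth.
\end{thm-growth}

Thus no substitutive tiling of $\Hyp^2$ is repetitive: there are always arbitrarily large balls without a copy of the seed. The same is true in $\Hyp^d$ for all $d\geq2$, in every symmetric space of non-compact type, and in the geometries $\Hyp^2\times\R$, $\widetilde{\mathrm{SL}}_2(\R)$ and Sol. The proof extends the count of boundary tiles in \cite[Lemma 7.3]{BH}, and combines its exponential rate with the isoperimetric inequality of Coulhon and Saloff-Coste \cite{CSC}.

Polynomial growth was known under hypotheses which make all large distances expand. This is the case for groups with an expanding endomorphism of finite index (Franks, Farkas, Gelbrich; see \cite{NP}), and for expansion complexes of finite subdivision rules with bounded valence and mesh approaching zero \cite{CFP}. We make no such hypothesis; for instance, some edges may never be subdivided.

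A space $M$ of polynomial growth is quasi-isometric to a simply connected nilpotent Lie group $N$ (Gromov, Losert; see \cite{Br}). We say that $N$ admits dilations if its Lie algebra has a derivation whose eigenvalues are all positive. Not every $N$ does, even among those with a lattice \cite{DL}. The known constructions of substitutions in nilpotent groups, due to Strichartz \cite{St}, Gelbrich \cite{Ge} and Beckus, Hartnick and Pogorzelski \cite{BHP}, start from an expanding automorphism. We show that this cannot be avoided. Here the tiles are moved by left translations, and the substitution is local, meaning that finitely many rules govern how its patches fit together (Definition~\ref{def:local}).

\begin{thm-nil}
Let $N$ be a simply connected nilpotent Lie group. If $N$ carries a tiling with a weakly primitive local substitution, then $N$ admits dilations. Conversely, if $N$ admits dilations and a lattice, then it carries a tiling with a primitive local substitution.
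\end{thm-nil}

The converse is a simple form of the constructions just cited; the new part is the first assertion. Unlike Theorem~\ref{thm:growth}, it does not cover tiles occurring in infinitely many orientations, and we leave that case open.

Finally we return to $\Hyp^2$, where Theorem~\ref{thm:growth} leaves only non-repetitive labellings. Let $\{p,q\}$ be the tiling by regular $p$-gons meeting $q$ at a vertex. B\'edaride and Hilion obtained $\{7,3\}$ from a non-primitive topological substitution. They asked which regular tilings arise in this way, and in particular whether $\{4,5\}$ does.

\begin{thm-reg}
The tiling $\{p,q\}$ of $\Hyp^2$ can be obtained from a topological substitution if and only if $q=3$.
\end{thm-reg}

For $q\geq4$ we prove more: every way of viewing $\{p,q\}$ as a subdivision of itself, with boundedly many pieces in each face, is trivial. There is no conflict with the known descriptions of $\{p,q\}$ by substitutions on words, such as \cite{MS}. These describe how one ring of tiles determines the next, and do not subdivide the plane.

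\medskip

Section~\ref{sec:subst} contains the definitions. Theorem~\ref{thm:growth} is proved in Section~\ref{sec:growth} and Theorem~\ref{thm:nil} in Section~\ref{sec:nil}. Section~\ref{sec:reg}, which is independent of these two, treats regular tilings. The proofs of two essentially known facts are deferred to an appendix.

\section{Substitutive tilings}\label{sec:subst}

\subsection{Background}

From now on $M$ is an unbounded proper geodesic metric space on which $\Isom(M)$ acts cocompactly, and $\Gamma$ is a subgroup of $\Isom(M)$. A {\bf tile} is a non-empty compact set which is the closure of its interior. A {\bf tiling} is a set $\TT$ of tiles with disjoint interiors which cover $M$. Each tile is labelled by a {\bf type}, taken in a finite set, and tiles of the same type are $\Gamma$-translates of each other. We assume that every type occurs.

Fix $r_0\geq0$, and call two distinct tiles {\bf neighbours} if their distance is at most $r_0$. The main case is $r_0=0$. The tiles have bounded diameter and contain balls of a fixed radius. By cocompactness, the number of tiles meeting a ball is therefore bounded in terms of its radius. Hence the neighbour relation makes $\TT$ a connected graph of bounded valence, quasi-isometric to $M$. Distances between tiles, and balls in $\TT$, refer to this graph. The space $M$ has {\bf polynomial growth} if the balls of radius $r$ in $\TT$ have at most polynomially many elements. For a Riemannian manifold this is the usual notion.

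For a finite set $P\subset\TT$, let $\partial_kP$ be the set of tiles of $P$ within distance $k$ of a tile outside $P$, and let $\partial P=\partial_1P$. Bounded valence gives $|\partial_kP|\leq C_k|\partial P|$. A sequence $(P_i)$ of non-empty finite sets is a {\bf F\o lner sequence} if $|\partial P_i|/|P_i|\to0$.

\subsection{Substitutions}

\begin{defn}\label{def:subst}
Let $\pi:\TT\to\TT$ be a surjective map. We call $\pi(t)$ the {\bf parent} of $t$, and the elements of $\sigma(t)=\pi^{-1}(t)$ its {\bf children}. We say that $\sigma$ is a {\bf substitution}, and that the tiling is {\bf substitutive}, if:
\begin{enumerate}[(S1)]
\item the number $m_{ij}$ of children of type $i$ of a tile is finite and depends only on the type $j$ of that tile;
\item the parents of two neighbours are equal or are neighbours;
\item there is a tile $T$, the {\bf seed}, such that $T$ and all its neighbours are children of $T$; and every tile $t$ of the type of $T$ has a child of that type in $\sigma(t)\smallsetminus\partial\sigma(t)$.
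\end{enumerate}
The set $\sigma^n(t)=\pi^{-n}(t)$ is a {\bf super-tile} of order $n$, and its elements are {\bf descendants} of $t$.
\end{defn}

By (S2), $\pi$ does not increase distances. By (S3), it strictly decreases the distance from any other tile to $T$. So every tile is a descendant of the seed.

\begin{example}\label{ex:top}
A {\bf topological substitution} in the sense of \cite{BH} associates to each of finitely many polygons a disc tiled by copies of these polygons, together with a homeomorphism from the polygon onto the disc which sends vertices to vertices. Edges glued together must be subdivided into equally many pieces, so that the rule can be iterated. Suppose that the image of a polygon $T$ contains a copy of $T$ in its core, that is, away from its boundary. The iterated images of $T$ then increase to a complex $X=\sigma^\infty(T)$ homeomorphic to the plane. A tiling is {\bf obtained from} $\sigma$ if its underlying complex is $X$.

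The rule defines a homeomorphism of $X$ which maps each face onto a union of faces, and we take these as its children. Property (S1) is clear. Property (S2) holds with $r_0=0$, since disjoint faces have disjoint images. Property (S3) is the condition on the core. The same argument applies to cell complexes of any dimension.
\end{example}

\begin{defn}
A tile is {\bf fertile} if it has a descendant of the type of the seed. By (S1) this depends only on its type. The substitution is {\bf primitive} if the matrix $(m_{ij})$ is primitive. It is {\bf weakly primitive} if every tile lies within a uniformly bounded distance of a fertile tile.
\end{defn}

If $\sigma$ is primitive, every tile is fertile. This covers the primitive substitutions of \cite{BH}, whose definition has an extra condition on separating tiles that we do not need. If the labelled tiling is repetitive, the tiles of the type of the seed are relatively dense. In both cases $\sigma$ is weakly primitive.

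\section{Weakly primitive substitutions and growth}\label{sec:growth}

This section is devoted to the following theorem.

\begin{thm}\label{thm:growth}
If $M$ carries a weakly primitive substitutive tiling, then $M$ has polynomial growth.
\end{thm}

\subsection{Isoperimetric inequality}

We need a form of the inequality of \cite{CSC} which holds for any tiling of $M$. A proof is given in the Appendix.

\begin{prop}\label{prop:iso}
Let $(P_n)$ be a F\o lner sequence in $\TT$. There is a constant $C$ such that, for all large $n$, every ball of $\TT$ of radius at most $|P_n|/(C|\partial P_n|)$ has at most $C|P_n|$ elements.
\end{prop}

\subsection{Proof of Theorem~\ref{thm:growth}}

The parent of a fertile tile is fertile, every type descends from the seed, and the seed is its own child. Hence the restriction of $(m_{ij})$ to the fertile types is a primitive matrix. Let $\lambda$ be its Perron--Frobenius eigenvalue, and let $(v_j)$ be a positive left eigenvector. Put $v_j=0$ for the other types, and $\|P\|=\sum_{t\in P}v_{\type(t)}$. Then $\|\sigma(P)\|=\lambda\|P\|$ for every finite set $P$.

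\begin{lem}\label{lem:bord}
Let $\sigma$ be weakly primitive. There are $0<\theta<1$ and $C>0$ such that, for all $t\in\TT$ and $n\geq0$:
\begin{enumerate}[(i)]
\item $|\sigma^n(t)|\leq C\lambda^n$ and $|\partial\sigma^n(t)|\leq C(\theta\lambda)^n$;
\item $|\sigma^n(t)|\geq\lambda^n/C$ if $t$ is fertile, and $|\sigma^n(t)|\leq C(\theta\lambda)^n$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that, for $k\geq1$ and $t$ of the type of the seed, there is a tile $y$ of that type in $\sigma^k(t)\smallsetminus\partial_k\sigma^k(t)$. For $k=1$ this is (S3). Given $y$, let $y'$ be the child of $y$ provided by (S3). A path of length $k+1$ from $y'$ is still in $\sigma(y)$ after one step. So the parent of its endpoint is within distance $k$ of $y$, and the endpoint is in $\sigma^{k+1}(t)$. This completes the induction.

Now fix $k$ such that every tile is within distance $k$ of a fertile tile. By the above, there is $m$ such that $\sigma^m(t)\smallsetminus\partial_{k+1}\sigma^m(t)$ contains a tile of the type of the seed whenever $t$ is fertile. Hence there is $0<\theta<1$ such that
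$$\|\partial_{k+1}\sigma^m(t)\|\leq(\theta\lambda)^m\|t\|$$
for every tile $t$; both sides vanish if $t$ is not fertile. For any finite set $P$, property (S2) gives
$$\partial_{k+1}\sigma^m(P)\subseteq\bigcup_{t\in\partial_{k+1}P}\partial_{k+1}\sigma^m(t).$$
So $\|\partial_{k+1}\sigma^m(P)\|\leq(\theta\lambda)^m\|\partial_{k+1}P\|$. Iterating from $P=\sigma^b(t)$ with $0\leq b<m$, we obtain
\begin{equation}\label{eq:bord}
\|\partial_{k+1}\sigma^n(t)\|\leq C(\theta\lambda)^n\qquad\text{for all }t\text{ and }n.
\end{equation}

It remains to count the tiles which are not fertile. To each $y\in\sigma^n(t)$ associate a fertile tile $y'$ within distance $k$. This map is boundedly many-to-one, and $y'\in\sigma^n(t')$ for one of the boundedly many tiles $t'$ within distance $k$ of $t$. Since $\|\sigma^n(t')\|=\lambda^n\|t'\|$, we get $|\sigma^n(t)|\leq C\lambda^n$. If $y\in\partial\sigma^n(t)$, then $y'\in\partial_{k+1}\sigma^n(t')$. The same holds for every $y$ if $t$ is not fertile, because then $t'\neq t$. So \eqref{eq:bord} gives the two bounds by $C(\theta\lambda)^n$. The lower bound follows from $\|\sigma^n(t)\|=\lambda^n\|t\|$.
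\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
By Lemma~\ref{lem:bord}, the sets $P_n=\sigma^n(T)$ satisfy $|P_n|\leq C\lambda^n$ and $|\partial P_n|/|P_n|\leq C^2\theta^n$. By Proposition~\ref{prop:iso}, there is $C'$ such that, for large $n$, the balls of radius $\theta^{-n}/C'$ have at most $C'\lambda^n$ elements. Hence the balls of radius $r$ have $O(r^{\log\lambda/\log(1/\theta)})$ elements.
\end{proof}

\section{Substitutive tilings of nilpotent groups}\label{sec:nil}

\subsection{Local substitutions}

In this section $M=N$ is a simply connected nilpotent Lie group of step $\nu$, with Lie algebra $\nn$ and a left-invariant Riemannian metric. We write $|g|$ for the distance from $1$ to $g$. The group $\Gamma$ is the group of left translations. Each tile $t$ is the translate, by an element $y_t\in N$, of a fixed model of its type. A {\bf link} is an ordered pair of tiles which are equal or are neighbours.

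\begin{defn}\label{def:local}
A substitution is {\bf local} if one can number the children of each tile, and label the links by a finite set $E$, so that the label of $(t,t)$ is the type of $t$ and the label of any link $(t,t')$ determines:
\begin{enumerate}[(L1)]
\item the types of $t$ and $t'$, and the element $y_t^{-1}y_{t'}$;
\item which pairs in $\sigma(t)\times\sigma(t')$ are links, and their labels;
\item for each pair in $\sigma(t)\times\sigma(t')$, a word in $E$ which is read along some path joining the two tiles.
\end{enumerate}
\end{defn}

This is a variant of the combinatorial substitutions of \cite{Fr,FO}. A topological substitution, in any dimension, is local as soon as each tile is identified with its model cell by a translation. Indeed, label a link by the two types and the list of the cells which are glued. Then (L1) holds because a translation is determined by the image of one point. Property (L2) holds because the subdivisions are glued along these cells, and (L3) because $\sigma(t)\cup\sigma(t')$ is connected.

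\begin{thm}\label{thm:nil}
Let $N$ be a simply connected nilpotent Lie group. If $N$ carries a tiling with a weakly primitive local substitution, then $N$ admits dilations. Conversely, if $N$ admits dilations and a lattice, then it carries a tiling with a primitive local substitution.
\end{thm}

We shall make the substitution act on a larger nilpotent group $G$, which records the possible shapes of the tiles as in Clark and Sadun \cite{CS}. We then transfer a derivation from $G$ to $N$ by averaging. The averaging is in the spirit of Kellendonk and Putnam \cite{KP} and of Shalom \cite{Sh}; see also \cite{MST} for invariant means applied to quasi-isometries of nilpotent groups.

Until the proof of the converse, $\sigma$ is local and weakly primitive. Let $s(t)$ be the first child of $t$. By (L3), the map $s$ is Lipschitz and every tile $t$ is at bounded distance from $s(\pi t)$. Since $\pi\circ s$ is the identity, $s$ is a quasi-isometry of $\TT$.

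\subsection{Averages}

\begin{lem}\label{lem:freq}
Let $f:\TT\to\R$ be a function whose value at $t$ depends only on the labelled ball of some fixed radius around $t$. Then the averages of $f$ along a F\o lner sequence converge, and the limit does not depend on the sequence.
\end{lem}

\begin{proof}
By (S2) and (L2), the labelled graph on $\sigma^l(t)$ depends only on the type $j$ of $t$. By Lemma~\ref{lem:bord} there are numbers $a_l(j)$, equal to zero if $j$ is not fertile, such that
$$\sum_{y\in\sigma^l(t)}f(y)=a_l(j)+O((\theta\lambda)^l).$$
For the function $1$ we may take $a'_l(j)=|\sigma^l(t)|$ when $j$ is fertile.

Let $(P_i)$ be a F\o lner sequence and fix $n>l$. Super-tiles of order $n$ have bounded diameter. After adding $o(|P_i|)$ tiles, we may therefore assume that $P_i=\sigma^l(P_i')$, where $P_i'$ is a union of super-tiles of order $n-l$. Since $s$ is Lipschitz, $|\partial P_i'|=o(|P_i|)$. Let $P_i''$ be the set of fertile tiles of $P'_i$. Weak primitivity gives $|P'_i|\leq C|P''_i|+o(|P_i|)$, and Lemma~\ref{lem:bord} gives $\lambda^l|P''_i|\leq C|P_i|$, with $C$ independent of $l$ and $n$. Thus, as $i\to\infty$,
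$$\sum_{y\in P_i}f(y)=\sum_{t\in P''_i}a_l(\type(t))+O(\theta^l|P_i|)+o(|P_i|),$$
and similarly for the function $1$.

If $n-l$ is large, the proportions of the types in $P''_i$ are as close as we wish to the normalized right Perron--Frobenius eigenvector $(w_j)$ of the fertile types. So all limit points of the averages, for all F\o lner sequences, lie within $O(\theta^l)$ of $\sum_jw_ja_l(j)/\sum_jw_ja'_l(j)$. Let $l\to\infty$.
\end{proof}

A function $u:\TT\to\R$ is {\bf sublinear} if its oscillation on balls of radius $r$ is $o(r)$, uniformly in the centre. The next lemma is a uniform version, in our setting, of a known property of cocycles over nilpotent groups; compare \cite{Au}.

\begin{lem}\label{lem:lin}
Let $u:\TT\to\R$ be such that $u(t')-u(t)$ depends only on the label of the link $(t,t')$. Then there is a continuous homomorphism $\ell:N\to\R$ such that $t\mapsto u(t)-\ell(y_t)$ is sublinear.
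\end{lem}

\begin{proof}
Choose a smooth compactly supported function $\chi\geq0$ on $N$ which is positive on a large ball. Put
$$\chi_t(a)=\chi(y_t^{-1}a)\Big/\sum_{t'}\chi(y_{t'}^{-1}a),\qquad \tilde u=\sum_tu(t)\chi_t.$$
Then $\tilde u(y_t)=u(t)+O(1)$, and the first and second derivatives of $\tilde u$ along left-invariant vector fields are bounded. For $X\in\nn$, the numbers $\int\chi_t\,X\tilde u$ and $\int\chi_t$ depend only on a labelled ball of fixed radius around $t$.

Call a sequence of compact sets $F_i\subset N$ F\o lner if $\vol(F_iB)/\vol(F_i)\to1$ for every ball $B$ centred at $1$. The tiles $t$ such that the support of $\chi_t$ meets $F_i$ then form a F\o lner sequence in $\TT$. By Lemma~\ref{lem:freq}, the averages of $X\tilde u$ over $F_i$ tend to a number $\ell(X)$, which is linear in $X$ and independent of $(F_i)$. The averages of $X(X'\tilde u)$ tend to zero, since $X'\tilde u$ is bounded and $N$ is unimodular. So $\ell$ vanishes on $[\nn,\nn]$ and defines a homomorphism $\ell:N\to\R$. The function $v=\tilde u-\ell$ is Lipschitz, and its derivatives have limit average zero along every F\o lner sequence.

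Write $\nn=V_1\oplus\dots\oplus V_\nu$, where $V_i\oplus\dots\oplus V_\nu$ is the $i$th term of the lower central series. Let $Q(r)$ be the set of elements whose logarithm has a $V_i$-component of norm at most $r^i$ for each $i$. By Guivarc'h's theorem \cite{Gu}, there is $C$ such that for $r\geq1$ the ball of radius $r$ lies in $Q(Cr)$, and $Q(r)$ lies in the ball of radius $Cr$. If $|g|\leq r$, then $\mathrm{Ad}(g)$ maps $V_l$ into $\bigoplus_{i\geq l}V_i$, and its component in $V_i$ has norm $O(r^{i-l})$. Fix $0<\eta<1$. For large $r$ and $|g|\leq r$ we deduce two facts.
\begin{enumerate}[(a)]
\item If $a\in Q(\eta r)$, the $V_i$-component of $\log(g^{-1}ag)$ is $O(\eta r^i)$. Hence $|g^{-1}ag|\leq C'\eta^{1/\nu}r$, with $C'$ independent of $\eta$.
\item If $b$ lies in a fixed ball $B$, the $V_i$-component of $\log(gbg^{-1})$ is $O(r^{i-1})$. By the Baker--Campbell--Hausdorff formula, $Q(\eta r)gB\subseteq Q(\eta r+C'')g$ with $C''=C''(\eta,B)$. The volume of $Q(r)$ is proportional to a power of $r$. So the sets $xQ(\eta r)g$ are F\o lner as $r\to\infty$, however $x\in N$ and $g$ are chosen.
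\end{enumerate}

Now let $x,g\in N$ with $|g|=r$, and let $\gamma:[0,r]\to N$ be a geodesic from $1$ to $g$, with unit velocity $X_\tau\in\nn$. We have
$$v(xag)-v(xa)=\int_0^r(X_\tau v)(xa\gamma(\tau))\,d\tau .$$
By (b), the average of this expression over $a\in Q(\eta r)$ is $o(r)$, uniformly in $x$ and $g$. The point $xa$ is within $C\eta r$ of $x$, and by (a) the point $xag$ is within $C'\eta^{1/\nu}r$ of $xg$. Therefore $|v(xg)-v(x)|\leq O(\eta^{1/\nu})r+o(r)$. As $\eta$ is arbitrary, the lemma follows.
\end{proof}

\subsection{The group of shapes}

Take the free simply connected nilpotent Lie group of step $\nu$ on the set $E$. Let $G$ be its quotient by the smallest closed connected normal subgroup containing the words read along closed paths of $\TT$. It is a simply connected nilpotent Lie group, with Lie algebra $\fg$. The word read along a path from $T$ to $t$ defines an element $z_t\in G$ which does not depend on the path.

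Sending the label of $(t,t')$ to $y_t^{-1}y_{t'}$ defines a homomorphism $\rho:G\to N$. Sending it to the word given by (L3) for the pair $(s(t),s(t'))$ defines an endomorphism $\varphi$ of $G$, because closed paths go to closed paths. We have
\begin{equation}\label{eq:equiv}
\rho(z_t)=y_T^{-1}y_t,\qquad \varphi(z_t)=z_{s(T)}^{-1}z_{s(t)}.
\end{equation}
We use the same letters for homomorphisms and for their differentials.

Let $H=\Hom(G,\R)$ be the space of continuous homomorphisms. We regard $u\in H$ also as the function $t\mapsto u(z_t)$ on $\TT$. Let $H_0\subseteq H$ be the subspace of sublinear functions. It is invariant under $\varphi^*$, by \eqref{eq:equiv} and because $s$ is Lipschitz. A non-zero homomorphism $N\to\R$ is not sublinear, so Lemma~\ref{lem:lin} gives
\begin{equation}\label{eq:H}
H=\rho^*\Hom(N,\R)\oplus H_0 .
\end{equation}

\begin{lem}\label{lem:expand}
All eigenvalues of $\varphi^*$ on $H/H_0$ have modulus greater than $1$.
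\end{lem}

\begin{proof}
Let $u$ lie in the invariant subspace of $H$ associated with the eigenvalues of modulus at most $1$. We must show that $u\in H_0$. The norms of $u_i=(\varphi^*)^iu$ grow at most polynomially in $i$. For $t\in\sigma^n(T)$ put $t_i=\pi^i(t)$. By \eqref{eq:equiv},
$$u(t)-u(s^nT)=\sum_{i=0}^{n-1}\big(u_i(t_i)-u_i(s\,t_{i+1})\big).$$
The tiles $t_i$ and $s\,t_{i+1}$ have the same parent, so their distance is bounded. Hence the oscillation of $u$ on $\sigma^n(T)$ is polynomially bounded in $n$.

On the other hand, balls of radius $r$ in $\TT$ have at most $Cr^e$ elements for some $e$. If $P=\sigma^n(T)$ contains no ball of radius $r$, then $|P|\leq Cr^e|\partial P|$. By Lemma~\ref{lem:bord}, $\sigma^n(T)$ thus contains a ball whose radius is exponential in $n$. Write $u=\rho^*\ell+u'$ with $u'\in H_0$. If $\ell\neq0$, the oscillation of $u$ on that ball is exponential in $n$. So $\ell=0$.
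\end{proof}

\begin{lem}\label{lem:split}
Let $\rho':G\to N$ be a continuous homomorphism such that $t\mapsto\rho'(z_t)$ is a quasi-isometry from $\TT$ to $N$, and let $K$ be its kernel. There is a continuous homomorphism $j:N\to G/[K,K]$ such that $\rho'\circ j$ is the identity and $u\circ j=0$ for all $u\in H_0$.
\end{lem}

\begin{proof}
A proper connected subgroup of $N$ lies in the kernel of a non-zero homomorphism to $\R$, and so is not relatively dense. Hence $\rho'$ is onto. We compute in $G/[K,K]$, in which $W=K/[K,K]$ is a vector space on which $N$ acts linearly by conjugation. Let $\iota:N\to G/[K,K]$ be a continuous section of $\rho'$.

For $a\in N$ choose a tile $t(a)$ such that $\rho'(z_{t(a)})$ is at bounded distance from $a$, and put
$$\zeta(a)=z_{t(a)}\,\iota\big(\rho'(z_{t(a)})^{-1}a\big).$$
Then $\rho'(\zeta(a))=a$, so we can write $\zeta(a)^{-1}\zeta(ab)=w(a,b)\,\iota(b)$ with $w(a,b)\in W$. The distance from $t(a)$ to $t(ab)$ is $O(1+|b|)$. Therefore $w(a,b)$ is bounded, uniformly in $a$, when $b$ is bounded. Writing $W$ additively, we have
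$$w(a,bb')=w(a,b)+b\cdot w(ab,b')+\iota(b)\iota(b')\iota(bb')^{-1}.$$

As an abstract group $N$ is nilpotent, so it has a right-invariant mean on all bounded functions. Let $\bar w(b)$ be the mean of $a\mapsto w(a,b)$. Taking the mean of the last identity shows that $j(b)=\bar w(b)\iota(b)$ is a homomorphism. It is a section of $\rho'$ and is bounded near $1$. It is continuous because $\log j(\exp(X/m))=\frac1m\log j(\exp X)$ for all integers $m\geq1$.

Finally, $u(j(b))$ is the mean of $a\mapsto u(\zeta(ab))-u(\zeta(a))$. For $u\in H_0$ this is $o(|b|)$, so the homomorphism $u\circ j$ vanishes.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nil}}

\begin{proof}[Proof of the first assertion]
Let $\fg_\alpha\subseteq\fg\otimes\mathbb C$ be the generalized eigenspaces of $\varphi$. They satisfy $[\fg_\alpha,\fg_\beta]\subseteq\fg_{\alpha\beta}$. Let $D$ act as $\log|\alpha|$ on $\fg_\alpha$ for $\alpha\neq0$, and as $0$ on $\fg_0$. Then $D$ is a real polynomial in $\varphi$.

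Choose $n$ with $\varphi^n(\fg_0)=0$ and put $\rho'=\rho\circ\varphi^n$. By \eqref{eq:equiv}, $\rho'(z_t)=y_{s^nT}^{-1}\,y_{s^nt}$. So Lemma~\ref{lem:split} applies and gives a homomorphism $j$. The linear map $\psi=\rho'\circ D:\fg\to\nn$ satisfies
$$\psi[a,b]=[\psi a,\rho'b]+[\rho'a,\psi b].$$
It suffices to check this for $a\in\fg_\alpha$ and $b\in\fg_\beta$. If $\alpha\beta\neq0$ it is the additivity of the logarithm, and otherwise both sides vanish. In particular $\psi$ vanishes on the Lie algebra of $[K,K]$. Hence $\Delta=\psi\circ j$ is well defined, and it is a derivation of $\nn$.

The map $j^*:H/H_0\to\Hom(N,\R)$ has $\rho'^*$ as a right inverse. By \eqref{eq:H} the two spaces have the same dimension, so these maps are inverse isomorphisms. Thus $\Delta^*=j^*D^*\rho'^*$, acting on $\Hom(N,\R)$, is conjugate to $D^*$ acting on $H/H_0$. By Lemma~\ref{lem:expand}, the eigenvalues of $\Delta$ on $\nn/[\nn,\nn]$ are positive. Every eigenvalue of $\Delta$ on $\nn$ is a non-empty sum of these, and is therefore positive.
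\end{proof}

\begin{proof}[Proof of the converse]
Suppose that $N$ admits dilations and a lattice. By \cite{Co} (see also \cite[Section 2]{BHP}), there are a cocompact lattice $\Lambda$ and an automorphism $\delta$ of $N$, with all eigenvalues of modulus greater than $1$, such that $\delta(\Lambda)\subseteq\Lambda$. Tile $N$ by the translates $yV$, $y\in\Lambda$, of the Dirichlet domain $V$ centred at $1$. Use a single type, and take $r_0=2\operatorname{diam}V$. Replacing $\delta$ by a power, we may assume that $\delta^{-1}$ is $\varepsilon$-Lipschitz with $\varepsilon$ as small as we wish.

Choose a set $F\subseteq\delta(V)$ of representatives for $\delta(\Lambda)\backslash\Lambda$. Define the parent of $\delta(y)zV$ to be $yV$, for $y\in\Lambda$ and $z\in F$. Then $\delta^{-1}(y')$ lies in the parent of $y'V$. If $y'V$ and $y''V$ are neighbours, the points $\delta^{-1}(y')$ and $\delta^{-1}(y'')$ are within $2\varepsilon r_0$ of each other. For small $\varepsilon$ this gives (S2). It also shows that $\delta(y)V$ and all its neighbours are children of $yV$, which gives (S3). Finally, label the link $(yV,y'V)$ by $y^{-1}y'$. Properties (S1) and (L1)--(L3) hold because $\sigma(gt)=\delta(g)\sigma(t)$ for $g\in\Lambda$.
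\end{proof}

\section{Regular tilings of $\Hyp^2$}\label{sec:reg}

Let $1/p+1/q<1/2$, and let $X$ be the complex of the tiling $\{p,q\}$. In this section $\sigma$ denotes a homeomorphism of $X$, as in Example~\ref{ex:top}, and any labelling of the tiles is allowed.

\begin{thm}\label{thm:reg}
The tiling $\{p,q\}$ of $\Hyp^2$ can be obtained from a topological substitution if and only if $q=3$.
\end{thm}

\subsection{Rings}

Fix a face $o$. Let $D_0=o$, and let $D_{n+1}$ be the union of the faces which meet $D_n$. The {\bf ring} $R_n$ is the set of faces of $D_n$ which are not in $D_{n-1}$. The following description is classical; see the Appendix for a proof.

\begin{lem}\label{lem:rings}
Each $D_n$ is a disc, bounded by a cycle $\gamma_n$, and each vertex lies on exactly one of these cycles. Every edge outside the cycles is {\bf radial}: it is an {\bf outward} edge at a vertex of some $\gamma_n$ and an {\bf inward} edge at a vertex of $\gamma_{n+1}$. A face of $R_{n+1}$ is bounded by two radial edges, a path in $\gamma_n$ called its {\bf base}, and a path in $\gamma_{n+1}$ called its {\bf top}. The base is the intersection of the face with $D_n$. Moreover:
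\begin{enumerate}[(i)]
\item If $q\geq4$, each base is a vertex or an edge. A vertex of $\gamma_n$, $n\geq1$, has $0$ or $1$ inward edges if $p\geq4$, and $1$ or $2$ if $p=3$.
\item If $q=3$, each base has one or two edges.
\end{enumerate}
\end{lem}

We orient all the cycles $\gamma_n$ counterclockwise.

\subsection{Valence at least four}

A {\bf bounded subdivision} of $X$ is a homeomorphism $\sigma:X\to X$ which maps vertices to vertices, edges onto edge paths, and each face onto a union of at most $L$ faces, for some $L$. A topological substitution with $X=\sigma^\infty(T)$ gives a bounded subdivision in which the image of $T$ has several faces. So the ``only if'' part of Theorem~\ref{thm:reg} follows from the next statement.

\begin{prop}\label{prop:rigid}
If $q\geq4$, every bounded subdivision of $X$ is an automorphism.
\end{prop}

We begin by organizing the vertices into a forest. Let $w\in\gamma_{n+1}$, and consider the face of $R_{n+1}$ whose top contains the edge of $\gamma_{n+1}$ ending at $w$. Let $w^-$ be the last vertex of the base of that face. We call $w$ a {\bf successor} of $w^-$. Note that $w$ and $w^-$ lie on a common face.

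\begin{lem}\label{lem:tree}
Let $q\geq4$.
\begin{enumerate}[(i)]
\item Every face other than $o$ contains a pair $\{w,w^-\}$.
\item There are $\kappa>\max(1,p-3)$ and a positive function $\omega$ on the vertices outside $o$, taking at most two values, such that $\sum_{w^-=v}\omega(w)=\kappa\,\omega(v)$ for every such vertex $v$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), take for $w$ the last vertex of the top. If the top has an edge, $w^-$ is the last vertex of the base. Otherwise $p=3$ and the base is an edge. The preceding face of the ring then has for base the first vertex of this edge, and that vertex is $w^-$.

For (ii), let $v$ have $i$ inward edges. The bases which end at $v$ are those of one face with base an edge, and of $q-3-i$ faces with base $v$. So $v$ has $(p-3)+(q-3-i)(p-2)$ successors.

If $p\geq4$, then $q-2-i$ of them have one inward edge, and the other $(p-4)+(q-3-i)(p-3)$ have none. Both numbers are positive, since $i\leq1$ and $(p,q)\neq(4,4)$. If $p=3$, then one successor has two inward edges, and the other $q-4-i$ have one. Both numbers are positive, since $i\leq2$ and $q\geq7$.

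In each case we obtain a $2\times2$ matrix of positive integers. Let $\kappa\geq2$ be its Perron--Frobenius eigenvalue, and let $\omega$ be given by a positive eigenvector. Every vertex has at least $p-3$ successors, and those with the smaller value of $i$ have more. Hence $\kappa>p-3$.
\end{proof}

In particular $D_n$ has $O(\kappa^n)$ faces, and each vertex outside $o$ has at least $c\kappa^n$ successors of the $n$th generation, for some $c>0$.

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Let $o$ be any face; it suffices to show that $\sigma(o)$ is a face. Composing $\sigma$ with an automorphism, we may assume that $o\subseteq\sigma(o)$. A face which meets $\sigma(D_n)$ is contained in $\sigma(D_{n+1})$. So $D_n\subseteq\sigma(D_n)$ for all $n$. For a vertex $w$, let $g(w)$ be the least $n$ such that $w\in\sigma(D_n)$. Then
$$g(w)\leq n\ \text{ for }w\in\gamma_n,\qquad g(w)\leq g(w^-)+1 .$$

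\smallskip
\noindent\underline{First step}: few faces are defects. For $n\geq1$, a {\bf defect of level} $n$ is a face contained in $\sigma(D_n)$ and disjoint from $\sigma(D_{n-1})$. Let $d_n$ be their number. We show that $d_n=o(\kappa^n)$. For $n\geq1$ put
$$\Phi_n=\sum_{w\in\gamma_n}\omega(w)\kappa^{-g(w)} .$$
By Lemma~\ref{lem:tree}(ii),
\begin{equation}\label{eq:Phi}
\Phi_{n+1}-\Phi_n=\sum_{w\in\gamma_{n+1}}\omega(w)\big(\kappa^{-g(w)}-\kappa^{-g(w^-)-1}\big),
\end{equation}
and all the terms are non-negative. The set $\sigma(D_k)$ has $O(L\kappa^k)$ vertices. Hence
$$\Phi_1+\dots+\Phi_n\leq(\max\omega)\sum_{k=0}^n\kappa^{-k}\,\#\{w:g(w)=k\}=O(n).$$
A non-decreasing sequence with bounded averages is bounded. So the terms of \eqref{eq:Phi}, taken over all $n$, have a finite sum. It follows that $\sum\kappa^{-g(w)}<\infty$, where the sum is over the vertices with $g(w)=g(w^-)$.

All vertices of a defect of level $n$ satisfy $g=n$. By Lemma~\ref{lem:tree}(i), such a defect contains a vertex $w$ with $g(w)=g(w^-)=n$, and $w$ lies on only $q$ faces. Therefore $\sum_nd_n\kappa^{-n}<\infty$.

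\smallskip
\noindent\underline{Second step}: few faces are subdivided. Let $v$ be a vertex. Each of the $q$ faces at $v$ has an image containing one of the $q$ faces at $\sigma(v)$. So the image of each contains exactly one of them.

Now let $f\in R_{n+1}$ have base $\beta$. Suppose that $\sigma(f)$ contains no defect, and that $\sigma(\beta)$ is a vertex or a single edge. We claim that $\sigma(f)$ is a single face. Indeed, each face of $\sigma(f)$ meets $\sigma(D_n)$, and $\sigma(f)\cap\sigma(D_n)=\sigma(\beta)$. So each of these faces contains the image of a vertex of $\beta$. One face of $\sigma(f)$ contains all of $\sigma(\beta)$, and by the previous paragraph there can be no other.

Say that $f$ is {\bf subdivided} if $\sigma(f)$ is not a single face, and let $b_n$ be the number of subdivided faces of $R_n$. Let $n\geq1$, and let $f\in R_{n+1}$ be subdivided. By the claim, either $\sigma(f)$ contains a defect, or the base of $f$ is an edge whose image has several edges. In the second case, this edge lies in the top of a face $f'\in R_n$, and $f'$ is subdivided because all faces have $p$ edges. The top of $f'$ has $p-3$ edges, unless the base of $f'$ is a vertex. In that case the top has $p-2$ edges, and $\sigma(f')$ contains a defect by the claim. We conclude that
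$$b_{n+1}\leq(p-3)\,b_n+d_n+d_{n+1}.$$
Since $\kappa>p-3$, the first step gives $b_n=o(\kappa^n)$.

\smallskip
\noindent\underline{Third step}: conclusion. The disc $\sigma(D_n)$ contains $D_n$, and has at most $L(1+b_1+\dots+b_n)=o(\kappa^n)$ additional faces. Suppose that $\sigma(o)\neq o$. Then there is a vertex $w\notin o$ with $g(w)=0$. Its successors of the $n$th generation satisfy $g\leq n$ and lie outside $D_n$. There are at least $c\kappa^n$ of them, so $\sigma(D_n)$ has at least $c\kappa^n/p$ faces outside $D_n$. This is a contradiction.
\end{proof}

\subsection{Valence three}

Let $q=3$, so that $p\geq7$. We extend to every $p$ the construction of \cite[Section 9.2]{BH}, in which a central tile emits successive rings.

\begin{proof}[End of the proof of Theorem~\ref{thm:reg}]
Give the type $A$ to $o$. Give the type $B$ or $C$ to any other face according as its base has one or two edges. Its top then has $l=p-3$ or $l=p-4$ edges. Each vertex is an end of exactly one radial edge. This edge is inward at the two ends of a top, and outward at all other vertices.

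For a radial edge $r$, let $r^+$ be the outward edge at the vertex which follows the outer end of $r$ on its cycle. Let $\sigma$ map $r$ onto $r^+$, preserving the outward direction. This defines $\sigma$ on all vertices.

Let $f\in R_{n+1}$ have radial sides $r$ and $r'$, in this order. Let $u_0,\dots,u_l$ be the vertices of its top, and let $u_{l+1}$ be the next vertex of $\gamma_{n+1}$. The edges $r^+$ and $r'^+$ start at $u_1$ and $u_{l+1}$. Define $\sigma(f)$ to be the row of faces of $R_{n+2}$ between them. This row consists of $l-2$ faces of type $B$ followed by one of type $C$, so that
$$B\mapsto B^{\,p-5}C,\qquad C\mapsto B^{\,p-6}C .$$
The vertices of $f$ have the following images.
\begin{itemize}
\item The ends of $r$ and $r'$ go to the four corners of the row.
\item For $1\leq k\leq l-1$, the vertex $u_k$ goes to the second vertex of the top of the $k$th face of the row.
\item If $f$ has type $C$, the middle vertex of its base goes to $u_l$.
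\end{itemize}
These images lie on the boundary of the row in the correct cyclic order, and their positions depend only on the type of $f$. Finally put $\sigma(o)=D_1$, which is $o$ surrounded by $p$ faces of type $B$. The vertices of $o$ go to the second vertices of the tops of these faces.

The rows partition the rings $R_n$, $n\geq2$. So $\sigma$ extends to a homeomorphism of $X$ which maps each $\gamma_n$ onto $\gamma_{n+1}$, and whose action on a face depends only on its type. The three rules can therefore be iterated, and they form a topological substitution. The face $o$ lies in the core of $\sigma(o)$, and $\sigma^n(o)=D_n$. Hence $X=\sigma^\infty(A)$.
\end{proof}

\section{Appendix}

We first prove the isoperimetric inequality. The argument is that of \cite{CSC}, preceded by the observation of Soardi and Woess \cite{SW} that F\o lner sets force unimodularity.

\begin{proof}[Proof of Proposition~\ref{prop:iso}]
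The group $I=\Isom(M)$ is locally compact and acts properly on $M$. Let $\mu$ be a left Haar measure. Fix $O\in M$ and $b>0$ such that every point of $M$ is within $b$ of the orbit of $O$. The set $S=\{g\in I:d(O,gO)\leq2b+1\}$ is compact and symmetric. Since $M$ is geodesic, $S^r$ contains every $g$ with $d(O,gO)\leq r$, for each integer $r\geq1$.

For a finite set of tiles $P$, let $\tilde P$ be the set of $g\in I$ such that $gO$ is within $b+1$ of a tile of $P$. For single tiles, these sets have bounded overlap, and their measures lie between two positive constants. So $\mu(\tilde P)$ is comparable to $|P|$. If $a\in\tilde P$, $h\in S$ and $ah\notin\tilde P$, then $aO$ is at bounded distance from a tile of $\partial P$. Therefore
\begin{equation}\label{eq:folner}
\mu\{a\in\tilde P_n:ah\notin\tilde P_n\}\leq\varepsilon_n\,\mu(\tilde P_n)\qquad(h\in S),
\end{equation}
where $\varepsilon_n=C|\partial P_n|/|P_n|\to0$.

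In particular $\mu(\tilde P_nh^{-1})\geq(1-\varepsilon_n)\mu(\tilde P_n)$ for all $h\in S$ and all $n$. As $S$ is symmetric and generates $I$, the modular function is trivial, and $\mu$ is also right-invariant.

Let $1\leq r\leq1/(2\varepsilon_n)$ be an integer and let $g\in S^r$. Applying \eqref{eq:folner} $r$ times, we get $\mu\{a\in\tilde P_n:ag\in\tilde P_n\}\geq\mu(\tilde P_n)/2$. Integration over $g\in S^r$ gives
$$\tfrac12\,\mu(S^r)\,\mu(\tilde P_n)\leq\int_{\tilde P_n}\mu(a^{-1}\tilde P_n)\,d\mu(a)=\mu(\tilde P_n)^2 .$$
So $\mu(S^r)\leq2\mu(\tilde P_n)$. Finally, if $P$ is a ball of radius $r'\geq1$ in $\TT$, then $\tilde P$ lies in a left translate of $S^{\lceil C'r'\rceil}$ for a fixed $C'$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rings}]
We build the discs abstractly, starting from a $p$-gon. At a boundary vertex of $D_n$ with $i$ inward edges, attach $q-2-i$ outward edges. Between two cyclically consecutive outward edges attach a $p$-gon. Its base is the boundary path between their origins, of some length $b$, and its top has length $p-2-b$. We check by induction that the new faces form an annulus with the stated properties.
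\begin{itemize}
\item Let $p,q\geq4$. If $i\leq1$ at every vertex, then each vertex gets an outward edge, so $b\leq1$. The tops have positive length, so again $i\leq1$ on the new boundary.
\item Let $p=3$, so $q\geq7$. If $i\leq2$ at every vertex, then each vertex gets at least three outward edges. So $b\leq1$, and no two consecutive faces have tops reduced to a point. Hence $i\in\{1,2\}$ on the new boundary.
\item Let $q=3$, so $p\geq7$. Suppose that $i\leq1$ at every vertex, and that no two vertices with $i=1$ are adjacent on the boundary. Then $b\in\{1,2\}$. The tops have length at least $3$, so the new boundary has the same property.
\end{itemize}
The union of the discs is a plane divided into $p$-gons, with all vertices of valence $q$. Make each face a regular hyperbolic polygon with angles $2\pi/q$. The result is a complete simply connected surface of curvature $-1$. It is therefore $\Hyp^2$ with the tiling $\{p,q\}$.
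\end{proof}

\end{document}
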